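# A short proof of gradient continuity for widely degenerate parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a spatially Lipschitz solution of $\partial_tu-\operatorname{div}\nabla F(x,t,Du)=f$, where $F$ is elliptic only outside a bounded convex set $E$. Strunk's theorem says that $K(Du)$ is continuous for every continuous $K$ vanishing on $E$. We prove it by treating one directional derivative at a time. The proof uses one De Giorgi iteration, classical linear estimates and the Stone–Weierstrass theorem. It also covers non-variational equations and arbitrary compact convex sets $E$.

## 1. Introduction

Throughout, $n\ge2$, $q>n+2$, $\Omega\subset\mathbb R^n$ is a bounded domain, $\Omega_T=\Omega\times(0,T)$ and $z=(x,t)$. For $M\ge1$, call a matrix $a$, not necessarily symmetric, *$M$-elliptic* if
$$|a\zeta|\le M|\zeta|\quad\text{and}\quad a\zeta\cdot\zeta\ge M^{-1}|\zeta|^2\qquad\text{for all }\zeta\in\mathbb R^n.$$
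A function defined almost everywhere is called continuous if it has a continuous representative.

**Theorem 1** (Strunk [S, Theorem 1.3]). *Let $E\subset\mathbb R^n$ be bounded and convex with $0\in\operatorname{Int}E$. Let $F:\Omega_T\times\mathbb R^n\to[0,\infty)$ be measurable in $z$. Writing $\nabla=\nabla_\xi$, assume that:*

- *$F(z,\cdot)$ is convex, vanishes on $E$, and belongs to $C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\overline E)$;*
- *$|D_x\nabla F(z,\xi)|\le C(R)$ for $|\xi|\le R$;*
- *for each compact $S\subset\mathbb R^n\setminus\overline E$ there is $M_S$ such that $\nabla^2F$ is $M_S$-elliptic on $\Omega_T\times S$.*

*Let $f\in L^q(\Omega_T)$, and let $u\in C^0(0,T;L^2_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(0,T;W^{1,\infty}_{\rm loc}(\Omega))$ be a weak solution of*
$$\partial_tu-\operatorname{div}\nabla F(x,t,Du)=f.$$
*Then $K(Du)$ is continuous in $\Omega_T$ for every $K\in C^0(\mathbb R^n)$ that vanishes on $E$.*

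In [S], measurability in $z$ is implicit, and ellipticity is required on the shells $1+\delta\le|\xi|_E\le1/\delta$, where $|\cdot|_E$ is the Minkowski functional. These compact shells exhaust $\mathbb R^n\setminus\overline E$, so the hypotheses are the same.

### Previous results

For elliptic equations the result is due to Santambrogio and Vespri [SV] when $n=2$ and $E$ is a ball. Colombo and Figalli [CF] proved it in all dimensions, and Strunk [S2] allowed dependence on $x$. See [Mo] for a survey and [La] for recent planar results without convexity of the degeneracy set.

In the parabolic case, Bögelein, Duzaar, Giova and Passarelli di Napoli [BDGP] treated the model system, for which $E$ is a ball. Tsubouchi [Ts] treated the related $(1,p)$-Laplace equation.

The only proof of Theorem 1 that I know is the one in [S]. It establishes Hölder estimates for vector-valued truncations of the gradient. To do so it alternates between a degenerate and a non-degenerate regime. The latter requires a lower gradient bound, an argument by continuity in time, and an excess-decay iteration for the whole gradient.

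### What is new

We show that each scalar function $(\partial_eu-k)_+$, with $k>\sup_{\xi\in E}e\cdot\xi$, is continuous on its own. There are three steps.

1. By the linear weak Harnack inequality, at some controlled scale this function is close to its supremum on most of a cylinder.
2. It is then close to its supremum on all of a smaller cylinder (Lemma 5). The reason is that the flux in the equation for $\partial_eu$ is, apart from the term containing $f$, a derivative of a *bounded* field. One integration by parts removes the need for any information about the equation on $E$.
3. These functions of $Du$ separate the points outside $\overline E$, so the Stone–Weierstrass theorem gives every $K$.

The loss in step 2 is arbitrarily small, so it bounds the oscillation directly. No excess decay, Hölder estimate, switching between regimes or Minkowski functional is needed, and no result of [S] is used. The argument proves the following more general statement.

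**Theorem 2.** *Let $E\subset\mathbb R^n$ be nonempty, compact and convex. Let $A:\Omega_T\times\mathbb R^n\to\mathbb R^n$ be measurable in $z$ and satisfy:*

- **(A1)** *$A(z,\cdot)$ is continuous and monotone on $\mathbb R^n$, and $C^1$ on $\mathbb R^n\setminus E$.*
- **(A2)** *For each $R$ there is $C_R$ such that, for $|\xi|\le R$ and all $t$, the map $A(\cdot,t,\xi)$ is bounded by $C_R$ and is $C_R$-Lipschitz on every ball in $\Omega$.*
- **(A3)** *For each compact $S\subset\mathbb R^n\setminus E$ there is $M_S$ such that $D_\xi A$ is $M_S$-elliptic on $\Omega_T\times S$.*

*Suppose that $u,Du\in L^\infty_{\rm loc}(\Omega_T)$, $f\in L^q_{\rm loc}(\Omega_T)$, and $\partial_tu-\operatorname{div}A(z,Du)=f$ in distributions. Then $K(Du)$ is continuous for every $K\in C^0(\mathbb R^n)$ that vanishes on $E$.*

Several ingredients are borrowed. Working direction by direction is the strategy of [SV] in the plane. Truncated directional derivatives serve as subsolutions in [SV, CF, S]. Lemma 5 is a De Giorgi lemma of the kind used for the $p$-Laplacian [DB]. Moving a derivative off the flux is also familiar from that theory, and it appears in the $W^{2,2}$ estimate of [S]. The regularization in Section 4 is of a standard type; compare [CF, S, La].

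## 2. Notation and classical tools

Write $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$, $Q_r=Q_r(0)$, and
$$\beta=1-\frac{n+2}{q}>0.$$
Suprema and oscillations are essential ones. The *energy class* on a cylinder $B\times I$ is $C(\overline I;L^2(B))\cap L^2(I;H^1(B))$. We use the following standard facts, none of which concerns degenerate equations.

**Linear estimates** ([M], [T]; see also [AS]). Let $r\le1$, let $a$ be measurable and $M$-elliptic, and let $G\in L^q$ and $h\in L^{q/2}$. Suppose that $V\ge0$ is in the energy class on $Q_{2r}(z_0)$ and satisfies
$$\partial_tV-\operatorname{div}(aDV)\le\operatorname{div}G+h .$$
The local maximum principle states that
$$\sup_{Q_r(z_0)}V\le C\Big(\frac1{|Q_{2r}|}\iint_{Q_{2r}(z_0)}V^2\Big)^{1/2}+Cr^\beta. \tag{1}$$
If $m=\sup_{Q_{2r}(z_0)}V<\infty$ and $0<\theta\le\frac12$, the weak Harnack inequality for $m-V$ states that
$$\frac1{|Q_r|}\int_{t_0-r^2}^{t_0-2\theta^2r^2}\!\!\int_{B_r(x_0)}(m-V)\le C_\theta\Big(m-\sup_{Q_{\theta r}(z_0)}V+r^\beta\Big). \tag{2}$$
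The constants depend only on $n,q,M$, on bounds for $\|G\|_{L^q}$ and $\|h\|_{L^{q/2}}$, and in (2) on $\theta$.

These estimates are often stated for $G=0$, $h=0$. To reduce to that case, subtract from $V$ the solution of the corresponding equation with zero parabolic boundary values. That solution is bounded by $Cr^\beta$, by [LSU, Chapter III, §7] and scaling.

**Sobolev inequality** ([DB, Chapter I, Proposition 3.1]). For $\varphi\in L^\infty(I;L^2(B))\cap L^2(I;H^1_0(B))$,
$$\|\varphi\|^2_{L^{2(n+2)/n}}\le C(n)\Big(\sup_t\int\varphi^2+\iint|D\varphi|^2\Big). \tag{3}$$

**Existence** ([Z, Theorem 30.A]). Let $b(z,\xi)$ be measurable in $z\in B\times I$, and Lipschitz and strongly monotone in $\xi$, uniformly in $z$. Assume $b(\cdot,0)\in L^2$. Then $\partial_tv=\operatorname{div}b(z,Dv)$ has a solution $v\in L^2(I;H_0^1(B))$ with $\partial_tv\in L^2(I;H^{-1}(B))$ and zero initial value.

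**Chain rule.** Let $w$ be in the energy class, with $\partial_tw=\operatorname{div}J$ and $J\in L^2$. If $\Phi'$ is Lipschitz, then in distributions
$$\partial_t\Phi(w)=\operatorname{div}\big(\Phi'(w)J\big)-J\cdot D[\Phi'(w)]. \tag{4}$$
Indeed, (4) holds for the space-time mollifications of $w$ and $J$. In the limit, $J$ and $\Phi'(w)$ converge strongly in $L^2_{\rm loc}$, and $D[\Phi'(w)]$ converges weakly.

## 3. A scalar estimate

Let $w$ be in the energy class on $Q_1$, with $\partial_tw=\operatorname{div}J$ and $J\in L^2$. We assume that the flux $J$ has two descriptions.

- **(H1)** $J=aDw+g$ a.e. on $\{w>0\}$, where $a$ is measurable and $M$-elliptic on the whole cylinder, and $\|g\|_{L^q}\le M$.
- **(H2)** $J=\partial_eX+fe$ a.e., where $e$ is a unit vector and $X\in L^2(-1,0;H^1(B_1;\mathbb R^n))$. Moreover $|w|\le M$, $|X|\le M$ and $\|f\|_{L^q}\le M$.

In the application, $w=\partial_eu-k$ and $X=A(z,Du)$, after regularization. Constants in this section depend only on $n,q,M$, unless a further dependence is shown.

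**Proposition 3.** *Assume (H1) and (H2). For every $\delta>0$ there is $\rho=\rho(\delta,n,q,M)\in(0,\frac12)$ such that*
$$\operatorname*{osc}_{Q_\rho(z_0)}w_+\le2\delta\qquad\text{for all }z_0\in Q_{1/2}.$$

The proof uses (4) twice. First take the convex function
$$\Psi(s)=\sqrt{1+s_+^2}-1 .$$
It vanishes exactly for $s\le0$, and it satisfies $0\le\Psi',\Psi''\le1$ and $s_+-1\le\Psi(s)\le s_+$.

**Lemma 4.** *Under (H1) alone, on any cylinder, $V=\Psi(w)$ satisfies*
$$\partial_tV-\operatorname{div}(aDV)\le\operatorname{div}\big(\Psi'(w)g\big)+\tfrac M4|g|^2 .$$
*In particular, (1) and (2) apply to $V$.*

*Proof.* Both $\Psi'(w)$ and its gradient vanish a.e. on $\{w\le0\}$. Hence $\Psi'(w)J=aDV+\Psi'(w)g$, and
$$-J\cdot D[\Psi'(w)]\le\Psi''(w)\big(|g||Dw|-M^{-1}|Dw|^2\big)\le\tfrac M4|g|^2 .$$
Insert these in (4). ∎

The next lemma is the main point of the paper.

**Lemma 5.** *Assume (H1) and (H2). For every $\delta>0$ there is $\nu=\nu(\delta,n,q,M)\in(0,1)$ with the following property. If $Q_r(z_0)\subset Q_1$, $\kappa\le M$ and*
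$$|\{w_+<\kappa\}\cap Q_r(z_0)|\le\nu|Q_r|,$$
*then $w_+\ge\kappa-\delta$ a.e. in $Q_{r/2}(z_0)$.*

*Proof.* We may assume $\kappa>\delta$, since otherwise there is nothing to prove. We may also assume $Q_r(z_0)=Q_1$. Indeed, compose all functions with $(x,t)\mapsto(x_0+rx,t_0+r^2t)$ and multiply $J,f,g$ by $r$. The norms of $f$ and $g$ acquire the factor $r^\beta\le1$, so (H1) and (H2) are preserved.

*Energy estimate.* For $0<l\le M$ put
$$y=(l-w_+)_+,\qquad \Phi(s)=\int_s^\infty(l-\tau_+)_+\,d\tau .$$
Then
$$\Phi'(w)=-y,\qquad Dy=-\mathbf 1_{\{0<w<l\}}Dw,\qquad \tfrac12y^2\le\Phi(w)\le2M^2\,\mathbf 1_{\{w<l\}}.$$
Since $Dy$ vanishes outside $\{w>0\}$, (H1) gives $J\cdot Dy\le-M^{-1}|Dy|^2+|g||Dy|$.

Let $0\le\eta\le1$ be smooth and vanish near the parabolic boundary of $Q_1$. Test (4) with $\eta^2$ on $B_1\times(-1,t)$ to get
$$\frac12\int (y\eta)^2(\cdot,t)+\frac1M\iint\eta^2|Dy|^2\le\iint\Big(\Phi(w)\,\partial_t(\eta^2)+\eta^2|g||Dy|+yJ\cdot D(\eta^2)\Big).$$
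The last term involves $J$ on $\{w\le0\}$, where (H1) says nothing. We use (H2) instead and integrate by parts in the direction $e$:
$$\iint yJ\cdot D(\eta^2)=\iint\Big(yf\,\partial_e(\eta^2)-\partial_ey\;X\cdot D(\eta^2)-y\,X\cdot D\partial_e(\eta^2)\Big).$$
Since $y\le M$ and $|X|\le M$, the integrand on the right is at most
$$C\,\mathbf 1_{\{w<l\}}\big(|f||D\eta|+\eta|Dy||D\eta|+|D\eta|^2+|D^2\eta|\big).$$
Absorb the terms containing $\eta|Dy|$ by Young's inequality, take the supremum over $t$, and apply (3) to $y\eta$. This gives
$$\|y\eta\|^2_{L^{2(n+2)/n}}\le C\iint_{\{w<l\}\cap\operatorname{supp}\eta}\big(|\partial_t\eta|+|D\eta|^2+|D^2\eta|+f^2+|g|^2\big). \tag{5}$$

*Iteration.* For $j\ge0$ set
$$l_j=\kappa-\delta+2^{-j}\delta,\qquad \rho_j=\tfrac12+2^{-j-1},\qquad Y_j=|\{w<l_j\}\cap Q_{\rho_j}| .$$
Use (5) with $l=l_j$ and a cutoff $\eta$ for $Q_{\rho_j}$ that equals $1$ on $Q_{\rho_{j+1}}$ and satisfies $|\partial_t\eta|+|D\eta|^2+|D^2\eta|\le C4^j$. Since $l_{j+1}>0$, we have $y\ge2^{-j-1}\delta$ on $\{w<l_{j+1}\}$. By Hölder's inequality,
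$$4^{-j-1}\delta^2\,Y_{j+1}^{n/(n+2)}\le C4^j\,Y_j^{1-2/q}.$$
Thus $Y_{j+1}\le C_\delta\, b^jY_j^{1+\alpha}$, where
$$b=16^{(n+2)/n},\qquad \alpha=\frac{n+2}{n}\Big(1-\frac2q\Big)-1=\frac{2\beta}n>0 .$$
Choose $\nu$ so that $\nu|Q_1|\le C_\delta^{-1/\alpha}b^{-1/\alpha^2}$. Since $Y_0\le\nu|Q_1|$, induction gives $Y_j\le b^{-j/\alpha}Y_0\to0$. Hence $w\ge\kappa-\delta$ a.e. in $Q_{1/2}$. ∎

*Proof of Proposition 3.* Take $\nu$ from Lemma 5. For $j\ge1$ put
$$\theta=\frac{\sqrt\nu}2,\qquad r_j=\Big(\frac\theta2\Big)^j,\qquad m_j=\sup_{Q_{2r_j}(z_0)}w_+ .$$
These cylinders lie in $Q_1$, and $\theta r_j=2r_{j+1}$. The sequence $\Psi(m_j)$ is nonincreasing with values in $[0,M]$. So for every integer $N\ge1$ there is $j$ with $N\le j<2N$ and
$$\Psi(m_j)-\Psi(m_{j+1})\le M/N .$$

Where $w_+<m_j-\delta$, convexity gives $\Psi(m_j)-\Psi(w)\ge\Psi(\delta)>0$. Apply (2) to $V=\Psi(w)$ with $r=r_j$. The part of $Q_{r_j}(z_0)$ omitted from the integral in (2) has relative measure $2\theta^2=\nu/2$. By Chebyshev's inequality,
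$$\frac{|\{w_+<m_j-\delta\}\cap Q_{r_j}(z_0)|}{|Q_{r_j}|}\le\frac\nu2+\frac{C_\theta}{\Psi(\delta)}\Big(\frac MN+r_N^\beta\Big).$$
Fix $N=N(\delta,n,q,M)$ so large that the right side is at most $\nu$. Lemma 5, with $\kappa=m_j-\delta$, gives
$$m_j-2\delta\le w_+\le m_j\qquad\text{a.e. in }Q_{r_j/2}(z_0).$$
Since $r_{2N}\le r_j/2$, we can take $\rho=r_{2N}$. ∎

## 4. Proof of Theorem 2

The statement is local, and the hypotheses are preserved by the rescaling $u\mapsto r^{-1}u(x_0+rx,t_0+r^2t)$. So we assume that $Q_3$ is compactly contained in the domain and that $|Du|\le L$ on $Q_3$, with $L\ge1$. It suffices to prove continuity in $Q_{1/2}$.

Call an affine function $\ell(\xi)=e\cdot\xi-k$ *admissible* if $|e|=1$ and $\ell<0$ on $E$. Fix an admissible $\ell_0$. Steps 1–3 show that $\ell_0(Du)_+$ is continuous. We regularize only to obtain the Sobolev regularity required in Section 3.

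Let $\ell_1,\dots,\ell_{2n}$ be the admissible functions $\pm\xi_i-k_0$, where $k_0>\max_E|\xi|$. Then
$$|\xi|\le nk_0+\sum_{i=1}^{2n}\ell_i(\xi)_+ . \tag{6}$$
In Steps 1–3, $\ell$ denotes any of $\ell_0,\dots,\ell_{2n}$. The parameter $\varepsilon\in(0,1)$ is small, and the constants $C$ and $M$ do not depend on it.

### Step 1. The regularized field

Let $\chi(\xi)$ be smooth, radial and radially nonincreasing, with $\chi=1$ on $B_{2L}$ and $\chi=0$ outside $B_{4L}$. The field $P(\xi)=(1-\chi(2\xi))\xi$ vanishes for $|\xi|\le L$ and equals $\xi$ for $|\xi|\ge2L$. It satisfies $DP\ge0$, where matrix inequalities refer to quadratic forms.

Let $\bar A_\varepsilon$ be the standard mollification of $A$ in $(x,\xi)$ at scale $\varepsilon$. On $Q_3\times\mathbb R^n$ set
$$A_\varepsilon=\chi\bar A_\varepsilon+\mu P+\varepsilon\xi,\qquad \mu=1+C_{5L}\sup|D\chi| .$$
Then
$$D_\xi A_\varepsilon=\chi D_\xi\bar A_\varepsilon+\big[\bar A_\varepsilon\otimes D\chi+\mu DP\big]+\varepsilon I .$$
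The first term is nonnegative by (A1). The bracket is bounded, nonnegative on $B_{2L}$, and at least $I$ outside $B_{2L}$. This yields four properties.

- **(a)** $D_\xi A_\varepsilon\ge\varepsilon I$, and $D_\xi A_\varepsilon$ is bounded for each fixed $\varepsilon$.
- **(b)** $|A_\varepsilon|\le C(1+|\xi|)$ and $|D_xA_\varepsilon|\le C$, by (A2).
- **(c)** $D_\xi A_\varepsilon$ is $M$-elliptic where $\ell(\xi)\ge0$. To see this, apply (A3) to a compact neighbourhood of $\{\ell\ge0\}\cap\overline B_{4L}$ that is disjoint from $E$, and recall that $\chi=1$ on $B_{2L}$.
- **(d)** $\gamma_\varepsilon:=\|A_\varepsilon(\cdot,Du)-A(\cdot,Du)\|_{L^2(Q_3)}\to0$. This follows by bounded convergence, since $|Du|\le L$ and $A$ is continuous in $(x,\xi)$.

Moreover,
$$\big(A_\varepsilon(z,\xi)-A_\varepsilon(z,\xi')\big)\cdot(\xi-\xi')\ge M^{-1}\,|\ell(\xi)_+-\ell(\xi')_+|^2. \tag{7}$$
Indeed, let $s\in[0,1]$ be the fraction of the segment $[\xi',\xi]$ on which $\ell>0$. By (a) and (c), the left side is at least $M^{-1}s|\xi-\xi'|^2$. On the other hand, $|\ell(\xi)_+-\ell(\xi')_+|\le s|\xi-\xi'|$.

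### Step 2. The regularized solutions

By (a) and the existence theorem, there is a solution $v$ of
$$\partial_tv=\operatorname{div}\big(A_\varepsilon(z,Du+Dv)-A(z,Du)\big)\quad\text{in }Q_3$$
with zero initial and lateral values. The function $u_\varepsilon=u+v$ satisfies
$$\partial_tu_\varepsilon=\operatorname{div}X+f,\qquad X=A_\varepsilon(z,Du_\varepsilon). \tag{8}$$
Testing the equation for $v$ with $v$ gives
$$\iint_{Q_3}\big(A_\varepsilon(z,Du_\varepsilon)-A(z,Du)\big)\cdot(Du_\varepsilon-Du)\le0.$$
By (7) and the definition of $\gamma_\varepsilon$, with norms in $L^2(Q_3)$,
$$\|\ell(Du_\varepsilon)_+-\ell(Du)_+\|^2\le M\gamma_\varepsilon\|Du_\varepsilon-Du\| .$$
Using this for $\ell_1,\dots,\ell_{2n}$ together with (6), we get $\|Du_\varepsilon\|^2\le C(1+\|Du_\varepsilon\|)$. Therefore
$$\|Du_\varepsilon\|_{L^2(Q_3)}\le C,\qquad \ell(Du_\varepsilon)_+\to\ell(Du)_+\ \text{ in }L^2(Q_3). \tag{9}$$

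For fixed $\varepsilon$, equation (8) is uniformly parabolic, and the usual difference quotient argument applies. Namely, $d=(u_\varepsilon(x+\tau e,t)-u_\varepsilon(x,t))/\tau$ solves
$$\partial_td=\operatorname{div}(a_\tau Dd+g_\tau),\qquad |g_\tau|\le C+\int_0^1|f(x+s\tau e,t)|\,ds, \tag{10}$$
where $a_\tau$ is an average of values of $D_\xi A_\varepsilon$. By (a), Caccioppoli's inequality bounds $Dd$ in $L^2(Q_{5/2})$ uniformly for small $\tau$. Hence $D^2u_\varepsilon$ and $DX$ belong to $L^2(Q_{5/2})$. We need no uniform bound for them.

### Step 3. Continuity of $\ell_0(Du)_+$

Let $w=\ell(Du_\varepsilon)=\partial_eu_\varepsilon-k$. Differentiating (8) in the direction $e$ gives $\partial_tw=\operatorname{div}J$, with
$$J=\partial_eX+fe=D_\xi A_\varepsilon(z,Du_\varepsilon)\,Dw+g,\qquad g=(D_xA_\varepsilon)(z,Du_\varepsilon)\,e+fe .$$
Since $w,Dw,J\in L^2(Q_{5/2})$, the function $w$ is in the energy class on $Q_2$. Put $a=D_\xi A_\varepsilon(z,Du_\varepsilon)$ on $\{w>0\}$ and $a=I$ elsewhere. By (b) and (c), hypothesis (H1) holds on $Q_2$ with a constant independent of $\varepsilon$.

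Lemma 4, estimate (1) and the bound in (9) now give
$$\sup_{Q_1}w_+\le1+\sup_{Q_1}\Psi(w)\le C .$$
Applying this to $\ell_1,\dots,\ell_{2n}$ and using (6), we obtain $|Du_\varepsilon|\le C$ on $Q_1$. By (b), also $|X|\le C$ on $Q_1$. Thus (H2) holds on $Q_1$, again with a constant independent of $\varepsilon$.

By Proposition 3, for every $\delta>0$ there is $\rho>0$, independent of $\varepsilon$, such that
$$\operatorname*{osc}_{Q_\rho(z_0)}\ell_0(Du_\varepsilon)_+\le2\delta\qquad\text{for all }z_0\in Q_{1/2}.$$
By (9), the same bound holds for $\ell_0(Du)_+$. For each $\delta$, the open cylinders $Q_\rho(z_0)$ with $z_0\in Q_{1/2}$ cover $Q_{1/2}$. So the mollifications of $\ell_0(Du)_+$ converge locally uniformly, and $\ell_0(Du)_+$ is continuous in $Q_{1/2}$.

### Step 4. General $K$

Let $Z=\overline B_L\setminus E$, a locally compact space. The continuous functions on $\overline B_L$ that vanish on $E\cap\overline B_L$ form the algebra $C_0(Z)$. Those $K\in C_0(Z)$ for which $K(Du)$ is continuous in $Q_{1/2}$ form a uniformly closed subalgebra $\mathcal A$. By Step 3, $\mathcal A$ contains $\ell_+$ for every admissible $\ell$.

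Let $\xi\in Z$. Since $E$ is compact and convex, there is an admissible $\ell$ with $\ell(\xi)>0$. Given $\xi'\ne\xi$, a small change of $e$ preserves these two properties and ensures $e\cdot\xi\ne e\cdot\xi'$. Then $\ell(\xi)_+\ne\ell(\xi')_+$.

Thus $\mathcal A$ separates the points of $Z$ and has no common zero in $Z$. By the Stone–Weierstrass theorem, $\mathcal A=C_0(Z)$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

Apply Theorem 2 to $A=\nabla F$ and the set $\overline E$. A continuous $K$ that vanishes on $E$ also vanishes on $\overline E$. All the hypotheses are immediate except the bound on $|A|$ in (A2), which must be uniform in $z$.

To prove it, take any $R$ with $\overline E\subset B_R$, and let $\Lambda$ bound $\nabla^2F$ on $\Omega_T\times\partial B_R$. Since $n\ge2$, integration along great circles shows that any two values of $A(z,\cdot)$ on $\partial B_R$ differ by at most $\pi R\Lambda$.

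Let $|\xi|\le R$ and $|\omega|=1$. Choose $s\ge0$ with $\xi+s\omega\in\partial B_R$. Monotonicity gives
$$A(z,\xi)\cdot\omega\le A(z,\xi+s\omega)\cdot\omega,\qquad A(z,-R\omega)\cdot\omega\le A(z,0)\cdot\omega=0 .$$
Hence
$$A(z,\xi)\cdot\omega\le\big(A(z,\xi+s\omega)-A(z,-R\omega)\big)\cdot\omega\le\pi R\Lambda .$$
So $|A(z,\xi)|\le\pi R\Lambda$, which completes the proof. ∎

## 6. Two remarks

**Hölder continuity away from $E$.** The Hölder continuity of truncated gradients is an intermediate step in [S]. Here it follows afterwards. Apply Theorem 2 to $\operatorname{dist}(\xi,E)$ and to $\xi_i\operatorname{dist}(\xi,E)$. This shows that $U=\{\operatorname{dist}(Du,E)>0\}$ is open and that $Du$ is continuous on $U$.

Near a point of $U$, the gradient stays in a closed ball disjoint from $E$. The difference quotients of $u$ are then bounded solutions of uniformly parabolic equations of the form (10), with $g_\tau$ bounded in $L^q$. Such solutions satisfy a uniform interior Hölder estimate [LSU, Chapter III, §10]. So $Du$ is locally Hölder continuous on $U$.

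**The lower bound in [S].** Lemma 5 takes the place of [S, Proposition 5.1]. The proof given there avoids the degenerate set by testing with a cutoff times $s(s-a)_+(\kappa-s)_+$, where $s$ is a directional derivative and $a<\kappa$ are levels. This function of $s$ is not monotone. In the arXiv version, the derivative of its last factor is entered with a positive sign, and the resulting term is used as a coercive one. I do not see how to justify that step as written. Our test function $(l-w_+)_+$ is monotone. It does not vanish on the degenerate set, and (H2) controls the resulting term.

## References

[AS] D. G. Aronson, J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Rational Mech. Anal. 25 (1967), 81–122.

[BDGP] V. Bögelein, F. Duzaar, R. Giova, A. Passarelli di Napoli, *Gradient regularity for a class of widely degenerate parabolic systems*, SIAM J. Math. Anal. 56 (2024).

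[CF] M. Colombo, A. Figalli, *Regularity results for very degenerate elliptic equations*, J. Math. Pures Appl. 101 (2014), 94–117.

[DB] E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.

[La] T. Lacombe, *Average gradient localisation for degenerate elliptic equations in the plane*, arXiv:2601.03078.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[M] J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964), 101–134; correction, 20 (1967), 231–236.

[Mo] C. Mooney, *Hilbert's 19th problem revisited*, arXiv:2106.02507.

[S] M. Strunk, *Gradient regularity for widely degenerate parabolic partial differential equations*, arXiv:2510.07999.

[S2] M. Strunk, *Gradient regularity for widely degenerate elliptic partial differential equations*, arXiv:2506.11708.

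[SV] F. Santambrogio, V. Vespri, *Continuity in two dimensions for a very degenerate elliptic equation*, Nonlinear Anal. 73 (2010), 3832–3841.

[T] N. S. Trudinger, *Pointwise estimates and quasilinear parabolic equations*, Comm. Pure Appl. Math. 21 (1968), 205–226.

[Ts] S. Tsubouchi, *Continuity of the spatial gradient of weak solutions to very singular parabolic equations involving the one-Laplacian*, arXiv:2306.06868.

[Z] E. Zeidler, *Nonlinear Functional Analysis and its Applications II/B: Nonlinear Monotone Operators*, Springer, 1990.
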